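\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\so}{\text{\it so}}
\newcommand{\app}{\text{\it app}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\At}{\widetilde A}
\newcommand{\Nt}{\widetilde N}

\begin{document}

\begin{center}
{\LARGE\bf The paving size of arbitrary MASAs\\[0.5ex] in von Neumann algebras}
\end{center}
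\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We prove that $m$ self-adjoint elements of a von Neumann algebra can be simultaneously $\eps$-paved over an arbitrary MASA, in both the \so- and the \app-sense of Popa and Vaes, with at most $8m\eps^{-2}+5\eps^{-1}+2$ projections. The best previous bounds, for $m=1$, were $5\cdot10^8\eps^{-2}$ for \so-paving and $C\eps^{-6}$ for \app-paving. When the MASA $A$ is countably decomposable and is the range of a normal conditional expectation, any $k$ centered self-adjoint contractions have a common paving by $n$ projections of $A^\om$ that is bounded above by $2\sqrt{k/n}$. For centered contractions, this determines the worst case one-sided paving size up to an additive constant, and the two-sided size up to a factor $2+o(1)$.
\end{abstract}

\section{Introduction}

In its paving form, the Kadison--Singer problem \cite{KS59} asks for a diagonal partition, of size depending only on $\eps$, that compresses a given self-adjoint contraction on $\ell^2\mathbb N$ with zero diagonal to norm at most $\eps$. Marcus, Spielman and Srivastava \cite{MSS13} showed that $O(\eps^{-4})$ projections suffice. Leake and Ravichandran \cite{LR16} brought mixed determinants to the problem. With these polynomials, Ravichandran and Srivastava \cite{RS17} proved that $k$ such contractions can be simultaneously paved from above with $18k\eps^{-2}$ projections. Applied to $x$ and $-x$, this gives the correct order $\eps^{-2}$ for norm paving.

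For a general MASA (maximal abelian $^*$-subalgebra) $A$ in a von Neumann algebra $M$, norm paving usually fails. Popa and Vaes \cite{PV14} introduced two substitutes, \so-paving and \app-paving, which allow an error that is small in the strong operator topology. They conjectured that every MASA has both properties, with \so-paving size $O(\eps^{-2})$. For singular MASAs in II$_1$ factors, building on \cite{P13}, they obtained in \cite{PV15} the optimal bound $2\sqrt{n-1}/n$ for pavings by $n$ projections of the ultrapower $A^\om$. They asked whether this bound holds for all MASAs with a normal conditional expectation.

The conjecture of \cite{PV14} was settled in two recent preprints of OpenAI. In \cite{OA26b}, every self-adjoint element is \so-paved with $5\cdot10^8\eps^{-2}$ projections. In \cite{OA26a}, it is \app-paved with $C\eps^{-6}$ projections, and a quadratic \app-bound is obtained only in the presence of a normal expectation. Both results concern a single element.

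We prove here that, over any MASA, $m$ self-adjoint elements can be simultaneously \so-paved and \app-paved with $8m\eps^{-2}+5\eps^{-1}+2$ projections (see Theorem \ref{thm.general}). The order $m\eps^{-2}$ is optimal. The theorem comes from a one-sided estimate: in the presence of a normal expectation, $k$ centered self-adjoint contractions have a common paving by $n$ projections of $A^\om$ that is bounded above by $2\sqrt{k/n}$ (see Theorem \ref{thm.onesided}). For $k=1$, the resulting size $\lceil4\eps^{-2}\rceil$ cannot be lowered below $4\eps^{-2}-2$. For matrices, the estimate replaces the constant $18$ of \cite{RS17} by $4$; for one matrix, \cite{LR16} already gives the same leading term. We do not settle the two-sided question of \cite{PV15}: our bound there is $2\sqrt{2/n}$ (see Remark \ref{rem.optimal}).

The proof follows the general route of \cite{OA26a,OA26b}. One colors a Bernoulli extension of the equivalence relation given by the normalizer of $A$, using as a cost the positive roots of a weighted mixed determinant, and one treats the rest of $M$ by freeness. Two new ingredients remove the loss in the constant. First, in those papers each choice of a color multiplies the diagonal by a fixed factor. We regularize the cost by a parameter $\eta$ and show that, at its near-minimizers, the loss disappears as $\eta\to0$ (Section \ref{sec.cartan}). Second, our coloring satisfies an operator inequality for the expected resolvent. This lets us add the rest of $M$ at no cost, by an argument in the spirit of Lehner's norm formula \cite{Le99} (Section \ref{sec.expected}). The matrix estimates are in Section \ref{sec.matrix}, and MASAs without expectation are treated in Section \ref{sec.general}.

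\section{Paving estimates for MASAs}

A \emph{partition} is a finite family of projections with sum $1$. The following definition is that of \cite{PV14} when $m=1$.

\begin{definition}
Let $A\subset M$ be a MASA and $x_1,\dots,x_m\in M$ self-adjoint. They are \emph{simultaneously $(\eps,n)$ \so-pavable} if for every strong neighborhood $\mathcal V$ of $0$ there are a partition $p_1,\dots,p_n\in A$, a projection $q\in M$ with $1-q\in\mathcal V$, and $a_j\in A$, such that
$$\|a_j\|\le\|x_j\|\quad\text{and}\quad\Bigl\|q\Bigl(\sum_ip_ix_jp_i-a_j\Bigr)q\Bigr\|\le\eps\|x_j\|\quad\text{for all }j.$$
They are \emph{simultaneously $(\eps,n;\kappa)$ \app-pavable} if for every $\mathcal V$ there are such a partition, self-adjoint $y_j\in x_j+\mathcal V$ with $\|y_j\|\le\kappa\|x_j\|$, and $a_j\in A$, such that $\|a_j\|\le\|y_j\|$ and $\|\sum_ip_iy_jp_i-a_j\|\le\eps\|y_j\|$.
\end{definition}

\begin{theorem}\label{thm.general}
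Let $A$ be a MASA in a von Neumann algebra $M$, let $x_1,\dots,x_m\in M$ be self-adjoint and $0<\eps\le1$. For some $n\le8m\eps^{-2}+5\eps^{-1}+2$, these elements are simultaneously $(\eps,n)$ \so-pavable and simultaneously $(\eps,n;3)$ \app-pavable.
\end{theorem}

We fix a free ultrafilter $\om$ on $\mathbb N$. Ultrapowers are taken in the sense of \cite{O85}.

\begin{theorem}\label{thm.onesided}
Let $A\subset M$ be a countably decomposable MASA that is the range of a normal conditional expectation. Let $x_1,\dots,x_k\in M^\om$ be self-adjoint contractions and $n\ge1$.

$1^\circ$ If $E_{A^\om}(x_j)=0$ for all $j$, there is a partition $p_1,\dots,p_n\in A^\om$ with $\sum_ip_ix_jp_i\le2\sqrt{k/n}$ for all $j$.

$2^\circ$ In general, there is such a partition with $\sum_ip_i(x_j-E_{A^\om}(x_j))p_i\le2\sqrt{k/n}+2/n$ for all $j$.
\end{theorem}

In particular, $m$ centered self-adjoint contractions in $M^\om$ can be simultaneously $\eps$-paved in norm with $\lceil8m\eps^{-2}\rceil$ projections.

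\section{Paving polynomials for matrices}\label{sec.matrix}

Fix $n$ and $k$, put $r=nk$ and $\cL=\{1,\dots,n\}\times\{1,\dots,k\}$. We call $\alpha=(i,j)\in\cL$ a \emph{label} and $i$ its \emph{color}. Let $V$ be a finite set, with a nonempty list $L_v\subset\cL$ for each $v\in V$. For a tuple $H=(H_\alpha)_{\alpha\in\cL}$ of $V\times V$ matrices and $\La\subset V$, define the mixed determinant
$$F_\La(H)=\operatorname*{avg}_f\ \prod_{\alpha\in\cL}\det H_\alpha[f^{-1}(\alpha)],$$
where $f:\La\to\cL$ runs through the maps with $f(v)\in L_v$, and brackets denote principal submatrices. A matrix or scalar added to a tuple is added to each entry. We write $\partial_Y$ for the derivative in the direction of a tuple $Y$, and $\partial_v$ when $Y$ is the $v$-th diagonal matrix unit. Thus $\partial_vF_\La=F_{\La\setminus v}$ for $v\in\La$.

Put $b^\La_v=F_\La/F_{\La\setminus v}$ and $g_v^\La=1/b_v^\La$. Define matrices $G^\La_\alpha$ by $\partial_Y\log F_\La=\sum_\alpha\operatorname{Tr}(G^\La_\alpha Y_\alpha)$. Let $b^\La_{v,\alpha}$ be the value of $b_v^\La$ when $L_v$ is replaced by $\{\alpha\}$, so that $b_v^\La$ is the average of the $b^\La_{v,\alpha}$ over $\alpha\in L_v$. Expanding along row and column $v$ gives, for $\alpha\in L_v$,
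\begin{equation}\label{eq.cavity}
b^\La_{v,\alpha}=(H_\alpha-H_\alpha G_\alpha^{\La\setminus v}H_\alpha)_{vv}=|L_v|\,b_v^\La\,(H_\alpha G_\alpha^\La)_{vv}.
\end{equation}

The polynomial $F_\La$ is a positive multiple of an iterated derivative of $\prod_\alpha\det H_\alpha$ in positive semidefinite directions. Indeed, at $v\in\La$ one differentiates in $(H_\alpha)_{vv}$ for each $\alpha\notin L_v$ and applies $\partial_v^{|L_v|-1}$, while at $v\notin\La$ one applies $\partial_v^r$. By \cite{Ga59}, $F_\La$ is therefore hyperbolic, and its hyperbolicity cone contains the positive definite tuples. We call a Hermitian tuple $H$ \emph{positive on $\La$} if it lies in this open cone, and \emph{weakly positive} if it lies in the closure. Equivalently, $F_\La(H+sS)\ne0$ for all $s\ge0$, resp.\ $s>0$, where $S>0$ is any fixed diagonal matrix. We use the following standard consequences of hyperbolicity, in which $Y\ge0$ and $S>0$ is diagonal.

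\begin{itemize}
\item[(a)] If $\im H_\beta\ge S$ for all $\beta$, then $F_\La(H)\neq0$, $\im\partial_Y\log F_\La\le0$ and $\im b^\La_{v,\alpha}\ge S_v$.
\item[(b)] $H$ is positive on $\La$ iff it is positive on $\La\setminus v$ and $b^\La_v>0$. In that case $G^\La_\alpha\ge0$, and $G^\La_\alpha$ decreases when $H$ increases or $\La$ decreases. If $H$ is positive on $\La\setminus v$, then $\partial_Yb^\La_{v,\alpha}\ge0$, and $b^\La_{v,\alpha}$ increases when $\La$ decreases. In particular, $b^\La_{v,\alpha}\le(H_\alpha)_{vv}$.
\item[(c)] If $H$ is Hermitian, the zeros of $s\mapsto F_\La(H+sS)$ are real and bounded by $\max_\alpha\|S^{-1/2}H_\alpha S^{-1/2}\|$. Moreover $\langle G^\La_\alpha(H+sS)\xi,\xi\rangle=\int(s-x)^{-1}d\rho(x)$ for a positive measure $\rho$ on these zeros, of mass at most $\|S^{-1/2}\xi\|^2$.
\end{itemize}

The next lemma is a barrier argument as in \cite{MSS13,LR16}, arranged so as to keep track of the whole matrix $G_\alpha$.

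\begin{lemma}\label{lem.barrier}
Let all lists equal $\cL$ and let $0\le c<d$. Let $T_1,\dots,T_k$ be Hermitian matrices with $d-T_j>0$ such that, for all $v$ and $j$,
\begin{equation}\label{eq.diag}
(T_j)_{vv}\ge0\quad\text{and}\quad((d-T_j)^{-1})_{vv}\le(d-c)^{-1}.
\end{equation}
Put $z=c+d/r$ and $H_{ij}=z-T_j$. Then $H$ is positive on $V$ and $G^V_{ij}(H)\le(d-T_j)^{-1}$.
\end{lemma}

\begin{proof}
For $W\subset V$, let $P_W=\prod_{v\in W}(\partial_v^{r-1}/r!)\prod_\alpha\det H_\alpha$, so that $P_V=F_V$. Let $H^W_{ij}=\operatorname{diag}(y)-T_j$, with $y_v=z$ on $W$ and $y_v=d$ off $W$. We show by induction that $H^W$ lies in the hyperbolicity cone of $P_W$ and that
$$\partial_Y\log P_W(H^W)\le\sum_{i,j}\operatorname{Tr}\bigl((d-T_j)^{-1}Y_{ij}\bigr)\quad\text{for all }Y\ge0 .$$
This is clear for $W=\emptyset$. Let $v\notin W$. As a function of $y=y_v$, we have $P_W=a\prod_{l=1}^r(y-\la_l)$ with $a>0$ and $\la_l<d$. By stability, the $\la_l$ decrease when the other $y_u$ increase. As these tend to $\infty$, the $\la_l$ tend to the numbers $(T_j)_{vv}$. Hence $\la_l\ge0$.

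The induction hypothesis in the direction $\partial_v$ gives $\sum_l(d-\la_l)^{-1}\le r/(d-c)$. By convexity, the mean $\bar\la$ of the $\la_l$ is at most $c$. Now $P_{W\cup v}=a(y-\bar\la)$ and $z-\bar\la\ge d/r$, so $H^{W\cup v}$ lies in the cone of $P_{W\cup v}$.

By stability again, $\partial_Y\log P_W=\partial_Y\log a+\sum_l\kappa_l/(y-\la_l)$ with $\kappa_l\ge0$. Comparing coefficients gives $\sum_l\kappa_l=-r\,\partial_Y\bar\la$. The induction step follows, because
$$\partial_Y\log P_{W\cup v}(H^{W\cup v})-\partial_Y\log a=\frac{\sum_l\kappa_l}{r(z-\bar\la)}\le\sum_l\frac{\kappa_l}{d}\le\sum_l\frac{\kappa_l}{d-\la_l}.\qedhere$$
\end{proof}

We say that $v$ \emph{has color $i$} if $L_v=\{i\}\times\{1,\dots,k\}$. The following refines the comparison in \cite{RS17} between a mixed determinant and its constituents.

\begin{lemma}\label{lem.recover}
Let $H_{ij}=z-T_j$ be positive on $\La$, with $(T_j)_{vv}\ge0$ on $\La$. Assume that $\La=\bigcup_i\La_i$, where the points of $\La_i$ have color $i$. Then $(kz-T_j)[\La_i]$ is positive definite and its inverse is at most $G^\La_{ij}(H)$.
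\end{lemma}

\begin{proof}
Fix $j$. For one $v\in\La_i$ at a time, replace $L_v$ by $\{(i,j)\}$ and add $(k-1)z$ to the diagonal entries at $v$. This does not change $F_{\La\setminus v}$, and replaces $b_v$ by $b'=b_{v,ij}+(k-1)z$. By (b), $b'\ge kb_v>0$ and $\partial_Yb'\le k\,\partial_Yb_v$ for $Y\ge0$. So positivity persists and $\partial_Y\log F_\La$ does not increase. At the end, $F_\La=\prod_i\det(kz-T_j)[\La_i]$.
\end{proof}

\section{Paving over Cartan subalgebras}\label{sec.cartan}

In this section $A\subset N$ is a Cartan subalgebra, $N$ has separable predual, and $\vphi=\vphi\circ E_A$ is a faithful normal state. By \cite{FM77}, $A=L^\infty(X,\mu)$ and $N$ is the algebra of a countable nonsingular equivalence relation $\mathcal R$, twisted by a $2$-cocycle. The elements $y\in N$ act on $\ell^2([v])$ for almost every class $[v]$. These matrices are defined up to simultaneous conjugation by a diagonal unitary, and $\vphi(y)=\int y_{vv}\,d\mu(v)$. Fix partial isometries $U_1,U_2,\dots$ normalizing $A$, whose graphs cover $\mathcal R$ and each of which has Radon--Nikodym derivative bounded above and below.

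Let $\widetilde X$ be the space of pairs formed by $v\in X$ and a family of independent uniform \emph{seeds} in $\mathbb T$, indexed by $[v]$. Lifting $\mathcal R$ and the cocycle to $\widetilde X$ gives a Cartan inclusion $\At\subset\Nt$ that contains $A\subset N$. The expectation $E_N$ integrates out the seeds.

\begin{theorem}\label{thm.cartan}
Let $0\le c<d$ and let $T_1,\dots,T_k\in N$ be self-adjoint, with $d-T_j$ positive and invertible, $E_A(T_j)\ge0$ and $E_A((d-T_j)^{-1})\le(d-c)^{-1}$. Put $\eps=kc+d/n$. There is a partition $p_1,\dots,p_n\in\At^\om$ such that, for all $i,j$ and $\gamma>0$,
$$p_i(\eps-T_j)p_i\ge0\quad\text{and}\quad E_{N^\om}\bigl((p_i(\eps+\gamma-T_j)p_i)^{-1}\bigr)\le(d-T_j)^{-1},$$
the inverse on the left being taken in the corner of $p_i$.
\end{theorem}

We first need some terminology. A \emph{network} is a connected graph of bounded degree with the following data:
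\begin{itemize}
\item weights $\mu_v>0$, defined up to a common factor, with bounded ratios along edges;
\item lists $L_v\subset\cL$, possibly empty;
\item finitely many matrices with bounded entries that vanish at distance $>1$, among them a Hermitian tuple $H$, all defined up to simultaneous conjugation by a diagonal unitary.
\end{itemize}
Vertices with empty list are \emph{deleted}. They are omitted from all sets $\La$, and we put $g_v=0$ for them. The bounds are fixed once and for all, and the constants $C$ may depend on them. Rooted networks form a compact metrizable space for local convergence (cf.\ \cite{AL07}). The root is called $v$, we normalize $\mu_v=1$, and $B_R(v)$ is the ball of radius $R$.

A random rooted network is \emph{balanced} if $\E\sum_uf(v,u)=\E\sum_uf(u,v)$ for every measurable $f\ge0$ that is homogeneous of degree one in the weights. This mass transport principle passes to weak limits. It holds for networks drawn measurably on the classes of $\widetilde X$, when $\mu_u/\mu_v$ is the Radon--Nikodym cocycle.

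For diagonal $Z$, we have $F_\La(H+Z)=\prod_{u\in\La}Z_u\sum_{\La'\subset\La}F_{\La'}(H)\prod_{u\in\La'}Z_u^{-1}$. Since $F$ is multiplicative over nonadjacent sets, the logarithm of the last sum is a power series in the $Z_u^{-1}$ whose monomials have connected supports. So, if $\xi$ is supported in $B_1(v)$, the $l$-th moment of the measure $\rho$ in (c) depends only on the data in $B_{l+C}(v)$. Polynomial approximation of $(\ii-x)^{-1}$ and of $x^{-1}$ then gives two locality statements for $\langle G^\La_\alpha\xi,\xi\rangle$.
\begin{itemize}
\item[(L1)] At $H+\ii S$, with $S^{-1}$ and $S^{-1/2}HS^{-1/2}$ bounded, changing the data outside $B_R(v)$ changes this quantity by an amount that tends to $0$ uniformly as $R\to\infty$. In particular, it converges as $\La$ increases.
\item[(L2)] If $H-\gamma$ is weakly positive on $\La$, with $\gamma>0$, replacing $\La$ by $\La\cap B_R(v)$ changes its value at $H$ by at most $C_\gamma e^{-R/C_\gamma}$.
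\end{itemize}

We now define the cost. Write $\mu$ also for the diagonal matrix of weights and, for $0<\eta\le1$, put
$$H(\la)=H+\la\mu^{-1}-\eta\la^{-1}\mu .$$
For $\tau>0$ we have $H(\ii\tau)=H+\ii S$, where $S_u=\tau/\mu_u+\eta\mu_u/\tau\ge2\sqrt\eta$. For finite $\La$, the zeros of $F_\La(H(\la))$ are real by (a). Let $\Psi(\La)$ be the sum of the positive ones. Also by (a), $b_v^\La(H(\la))$ maps the upper half plane to itself and has a pole at $0$. Thus $g^\La_v(H(\la))=\mu_v\int(\la-x)^{-1}d\sigma_v(x)$ for a probability measure $\sigma_v$ with $\int x^{-1}d\sigma_v=0$. By \eqref{eq.cavity}, $\int x^2d\sigma_v\le C\mu_v^2$. Define
\begin{align*}
J_v&=\Psi(\La)-\Psi(\La\setminus v)=\bigl|\{\la>0\mid b^\La_v(H(\la))<0\}\bigr|,\qquad P_v=\int x_+\,d\sigma_v(x),\\
\Gamma_v&=\mu_v\int_{x<0}\frac{d\sigma_v}{|x|}=\frac{\mu_v}2\int\frac{d\sigma_v}{|x|}=-\frac1\pi\int_0^\infty\im g^\La_v(H(\ii\tau))\,\frac{d\tau}\tau .
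\end{align*}
These quantities are $0$ if $v$ is deleted. When $\La$ is not mentioned, it is the whole network.

\begin{lemma}\label{lem.cost}
For fixed $\eta$, the quantities $J_v,P_v,\Gamma_v$ converge uniformly as $\La$ increases, to continuous functions of the rooted network. For a balanced random network, put $\Psi_\eta=\E(P_v+\eta\Gamma_v)$. Then $\frac d{d\eta}\Psi_\eta=\E\Gamma_v$, so that $\Psi_\eta/\eta$ is nonincreasing in $\eta$. If the network carries a linear order $\preceq$, then $\Psi_\eta=\E J_v^{\{u\preceq v\}}$.
\end{lemma}

\begin{proof}
For fixed $\tau$, the zeros $x_l$ of $s\mapsto F_\La(H+sS)$ lie in an interval $I$ depending only on $\eta$. Write $S_vg^\La_v(H+sS)=\int(s-x)^{-1}d\rho_v(x)$. For $f\in C^2(I)$ with $f(0)=f'(0)=0$, put $\Sigma(\La)=\sum_lf(x_l)$ and $e_v=\int xf'(x)\,d\rho_v$. Differentiating $\log F_\La(H+sS)$ in $S_v$ shows that $S_v\,\partial\Sigma/\partial S_v=-e_v$.

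Both $|e_v|$ and $|\Sigma(\La)-\Sigma(\La\setminus v)|$ are at most $C\|f''\|_\infty S_v^{-2}$. For $f=x^2$ this is a direct computation. The general case follows since, by interlacing, $\Sigma(\La)\ge\Sigma(\La\setminus v)$ whenever $f$ is convex. So the integrals
$$j_v=\int_0^\infty(\Sigma(\La)-\Sigma(\La\setminus v))\,d\tau,\quad j'_v=\int_0^\infty\frac{\tau\partial_\tau S_v}{S_v}e_v\,d\tau,\quad j''_v=-\int_0^\infty\frac{\partial_\eta S_v}{S_v}e_v\,d\tau$$
are bounded by $C_\eta\|f''\|_\infty\mu_v$. If $f$ is a polynomial, they depend only on a bounded neighborhood of $v$. For finite $\La$, telescoping and integration by parts give
$$\sum_vj_v^{\{u\in\La\mid u\preceq v\}}=\int_0^\infty\Sigma(\La)\,d\tau=\sum_vj'_v,\qquad\partial_\eta\sum_vj'_v=\sum_vj''_v .$$

These identities persist when $\sum_v$ is replaced by $\E$. Indeed, suppose that $h^\La_v$ is homogeneous of degree one, depends on a bounded neighborhood of $v$, and satisfies $\sum_{v\in\La}h^\La_v=0$ for all finite $\La$. M\"obius inversion gives $h_v^\La=\sum_{v\in\La'\subset\La}h_v(\La')$ with $\sum_{v\in\La'}h_v(\La')=0$. Sending $h_v(\La')/|\La'|$ from $v$ to each point of $\La'$ shows that $\E h_v=0$.

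By approximation in $C^2(I)$, the identities in expectation, as well as uniform convergence and continuity, extend to $f(x)=\frac12\log(1+x^2)$. For this $f$, we have $|F_\La(H+\ii S)|=e^{\Sigma(\La)}\prod_uS_u$ and $e_v=1+S_v\im g_v(H+\ii S)$. Let $\bar H_{vv}$ be the average of the $(H_\alpha)_{vv}$ over $L_v$, so that $\int x\,d\sigma_v=-\mu_v\bar H_{vv}$, and put $\kappa_v=\mu_v(\sqrt\eta-\bar H_{vv}/2)$. Using
$$\pi|x|=\int_0^\infty\log\Bigl(1+\frac{x^2}{\tau^2}\Bigr)d\tau=\int_0^\infty\frac{2x^2}{\tau^2+x^2}\,d\tau,$$
one finds
$$J_v=\kappa_v+j_v/\pi,\qquad P_v+\eta\mu_v\Gamma_v=\kappa_v+j'_v/\pi,\qquad\mu_v\Gamma_v=\partial_\eta\kappa_v+j''_v/\pi .$$
The lemma follows.
\end{proof}

Call a network \emph{weakly positive} if $H$ is weakly positive on every finite set. For such a network and $\la,\theta\ge0$ not both zero, the numbers $\langle G_\alpha^\La(H+\la\mu^{-1}+\theta\mu)\xi,\xi\rangle$ increase with $\La$ to a limit $g_\xi(\la,\theta)$. By (c) and Vitali's theorem, $s\mapsto g_\xi(s\la,s\theta)$ is the Cauchy transform of a positive measure on $(-\infty,0]$, and the convergence holds for all other complex $s$. By monotone convergence and Vitali's theorem again,
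\begin{equation}\label{eq.corner}
\lim_{\theta\downarrow0}g_\xi(\ii\tau,\ii\theta)=g_\xi(\ii\tau,0),\qquad\lim_{\tau\downarrow0}g_\xi(\ii\tau,\ii\theta)=g_\xi(0,\ii\theta).
\end{equation}
The same applies to $g_v=\sum_\alpha(G_\alpha)_{vv}$. We put $g_v(H)=\sup_{\La,\gamma>0}g_v^\La(H+\gamma)$, which is also the limit of $g_v(\la,\theta)$ at $(0,0)$.

\begin{lemma}\label{lem.positive}
If a balanced random network is a.s.\ weakly positive, then $\Psi_\eta\le\eta\,\E g_v(H)$.
\end{lemma}

\begin{proof}
By continuity, we may assume that $H-\gamma$ is weakly positive for some $\gamma>0$. By (L2), monotonicity and the bound $e^{CR}$ for $\mu^{\pm1}$ on $B_R(v)$,
$$0\le g_v(H)-g_v(\tau,\theta)\le Ce^{-R/C}+Ce^{CR}(\tau+\theta)\quad\text{for all }R.$$
The left side is therefore at most $C(\tau+\theta)^a$ for some $a>0$. A Cauchy transform $h$ of a positive measure on $(-\infty,0)$ satisfies $|\im h(\ii)|\le2(h(0)-h(1))$. Together with (a), this gives
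$$|\im g_v(\ii\tau,\ii\theta)|\le C\min\{(\tau+\theta)^a,(\tau+\theta)^{-1}\}.$$
In the integral of $-\im g_v(\ii\tau,\ii\eta/\tau)\,d\tau/(\pi\tau)$ that defines $\Gamma_v$, separate $\tau\ge\sqrt\eta$ from $\tau\le\sqrt\eta$, and substitute $\theta=\eta/\tau$ in the second part. By \eqref{eq.corner} and dominated convergence, each part tends boundedly to $g_v(H)/2$ as $\eta\to0$. Also by \eqref{eq.corner}, $\sigma_v$ converges to a measure on $(-\infty,0]$, with bounded second moments, so $P_v\to0$ boundedly. Hence $\Psi_\eta\to0$ and $\frac d{d\eta}\Psi_\eta\to\E g_v(H)$. Since $\Psi_\eta/\eta$ is nonincreasing, the lemma follows.
\end{proof}

The locality (L1) is not uniform in $\eta$. The following estimate compensates for this.

\begin{lemma}\label{lem.eta}
Let $\xi_v=\delta_v+\zeta H_\alpha\delta_v$ with $|\zeta|\le1$, and $g^\eta(\tau)=\langle G_\alpha(H(\ii\tau))\xi_v,\xi_v\rangle$. For every balanced random network and $0<\eta<\eta'\le1$,
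$$\E\int_0^\infty\tau\,|g^\eta(\tau)-g^{\eta'}(\tau)|\,d\tau\le C\sqrt{\eta'}.$$
\end{lemma}

\begin{proof}
Let $D_{vu}$ be the second derivative of $\log F_\La$ at $H(\ii\tau)$ in the directions $\partial_u$ and $\xi_v\xi_v^*$, the latter in label $\alpha$. Then $\tau|\partial_\eta g^\eta|\le\sum_u\mu_u|D_{vu}|$. This passes to infinite $\La$: by (L1) and the Cauchy estimate for diagonal perturbations bounded by $S/2$, the tails of $\sum_uS_u|D_{vu}|$ are uniformly small.

Adding $\sum_v\theta_v\xi_v\xi_v^*$ to $H_\alpha$, with $|\theta_v|\le\tau/(C\mu_v)$, keeps the imaginary part above $S/2$, so that $|g_u|\le2/S_u$. The Cauchy estimate gives $\sum_v(\tau/\mu_v)|D_{vu}|\le C/S_u$. Mass transport applied to $\int_0^\infty(\mu_u/\mu_v)|D_{vu}|\,d\tau$ now yields
$$\E\int_0^\infty\tau|\partial_\eta g^\eta|\,d\tau\le C\int_0^\infty\frac{d\tau}{\tau^2+\eta}\le\frac{C'}{\sqrt\eta}.$$
It remains to integrate in $\eta$.
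\end{proof}

The next lemma lets us choose a color without loss. We write $J(b)=|\{\la>0\mid b(\la)<0\}|$ and use Boole's identity: $|\{\la\in\mathbb R\mid\int(\la-x)^{-1}d\rho>a\}|=\|\rho\|/a$ for $a>0$ and finitely supported $\rho\ge0$.

\begin{lemma}\label{lem.pick}
Let $\eta\to0$ along a sequence. For $1\le i\le n$, let $b^\eta_i(\la)=\la+a^\eta_i-\int(\la-x)^{-1}d\nu^\eta_i(x)$, with bounded real $a_i^\eta$ and finitely supported $\nu_i^\eta\ge0$. Assume that their average $b^\eta$ has a pole at $0$, and write $1/b^\eta=\int(\la-x)^{-1}d\sigma^\eta$. Assume that $b_i^\eta\to b_i$ on the upper half plane, that the $b_i$ continue to real analytic functions on $(0,\infty)$, and that their average $b$ satisfies $b(0):=b(0^+)>0$. Assume finally that
$$J(b^\eta)=O(\eta),\qquad\int x_+\,d\sigma^\eta=o(\eta),\qquad\int_{x<0}\frac{d\sigma^\eta}{|x|}\to\frac1{b(0)}.$$
If $\pi_i$ are the probabilities proportional to $b_i(0)_+$, then $\sum_i\pi_iJ(b_i^\eta)\le J(b^\eta)+o(\eta)$.
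\end{lemma}

\begin{proof}
Write $J=J(b^\eta)$, $\sigma=\sigma^\eta$, $\nu_i=\nu_i^\eta$, and let $\nu$ be the average of the $\nu_i$. Factor $b^\eta=b^-b^+$, where $b^+$ is the monic rational function carrying the poles $\ge0$ and the zeros $>0$ of $b^\eta$. By interlacing,
$$b^+=1-\int\frac{d\rho}{\la-x},\qquad\frac1{b^+}=1+\int\frac{d\rho'}{\la-x},\qquad b^-=\la+a^--\int\frac{d\nu^-}{\la-x},$$
where $\rho,\rho'\ge0$ live on $[0,\infty)$ and have mass $J$, and $\nu^-\ge0$ lives on $(-\infty,0)$. On $[0,\infty)$ we have $0<b^-(x)\le x+C$, $\nu=b^-\rho$ and $\sigma=\rho'/b^-$. On $(-\infty,0)$ we have $b^+(x)\le1+J/|x|$ and $\nu=b^+\nu^-$, and the residues of $1/b^-$ are given by $b^+\sigma$. Since $J\to0$, Vitali's theorem gives $b^-\to b$ on $(0,\infty)$.

Fix $\delta,\eps>0$, and split the line into $I_1=(-\infty,-\delta\eta)$, $I_2=[-\delta\eta,\eps]$ and $I_3=(\eps,\infty)$.

Evaluating $b^+$ and $1/b^+$ at $-1$ shows that $\int(1+x)^{-1}d\rho\ge\int(1+x)^{-1}d\rho'$. So $\int\frac x{1+x}d\rho\le\int\frac x{1+x}d\rho'\le C\int x_+d\sigma=o(\eta)$, and thus
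\begin{equation}\label{eq.I3}
\int_{I_3}\frac{d\nu}{1+x}\le C\rho(I_3)=o(\eta).
\end{equation}

Put $I'=[-\delta\eta,0)$. Since $b^-(0)>0$, we have $\nu^-(I')\le C\delta\eta$, with $C$ independent of $\delta$. Moreover,
$$\nu(I_2)=\nu^-(I')+\int\Bigl(1_{[0,\eps]}(y)\,b^-(y)+\int_{I'}\frac{d\nu^-(x)}{y+|x|}\Bigr)d\rho(y).$$
The integrand increases on $[0,\eps]$, and is everywhere at most $b^-(\eps)+\nu^-(I')/\eps$. Therefore
\begin{equation}\label{eq.I2}
\nu(I_2)\le b(\eps)J+C\delta\eta+o(\eta).
\end{equation}

The measures $\sigma$ converge to the measure representing $1/b$, for which $|x|^{-1}$ has integral $1/b(0)$. By the last hypothesis, $\int_{-\eps'<x<0}|x|^{-1}d\sigma\to0$ whenever $\eps'\to0$ with $\eta$. Hence
$$\frac1{b^-(\delta\eta)}\le\int_{x<0}\frac{|x|+J}{|x|+\delta\eta}\,\frac{d\sigma}{|x|}\longrightarrow\frac1{b(0)}.$$
Let $\beta_i$ be obtained from $b_i^\eta$ by keeping only the poles in $I_1$, and let $\beta$ be the average of the $\beta_i$. By \eqref{eq.I3} and \eqref{eq.I2}, $\beta_i\to b_i$ on the upper half plane, hence on $(0,\infty)$. On $I_1$ we have $\nu\le C_\delta\nu^-$ and $|x|+\delta\eta\le2|x|$. So
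$$\beta_i(\eps)-\beta_i(0)\le n(\beta(\eps)-\beta(0))\le C_\delta(b^-(\eps)-b^-(\delta\eta))\le C_\delta(b(\eps)-b(0))+o(1).$$
Thus $\liminf\beta_i(0)\ge b_i(0)-C_\delta(b(\eps)-b(0))$.

Let $b_i(0)>0$ and let $\eps$ be small. If $\la>0$ and $b^\eta_i(\la)<0$, then
$$\int_{I_2}\frac{d\nu_i}{\la-x}>\beta_i(0)-\eps\qquad\text{or}\qquad\int_{I_3}\frac{d\nu_i}{\la-x}>\eps+\la .$$
The second inequality implies $\int_{I_3}(\eps+x)^{-1}(\la-x)^{-1}d\nu_i>1$. By Boole's identity and \eqref{eq.I3}, $J(b_i^\eta)\le\nu_i(I_2)/(\beta_i(0)-\eps)+o(\eta)$. Average with the weights $\pi_i$, using \eqref{eq.I2} and $\sum_ib_i(0)_+\ge nb(0)$. Letting $\eta\to0$, then $\eps\to0$, then $\delta\to0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.cartan}]
Fix a large integer $K$. We construct a partial coloring whose errors tend to $0$ as $K\to\infty$.

\emph{Step 1: a minimization problem.} By Kaplansky's theorem, and after adding a small constant, we find self-adjoint $T_j'$ in the $^*$-algebra generated by $A$ and the $U_l$, and numbers $c',d'$, with the following properties. The numbers $\|T'_j-T_j\|_\vphi$, $|c'-c|$ and $|d'-d|$ are at most $1/K$. The operators $T_j'$ and $(d'-T'_j)^{-1}\ge0$ are bounded independently of $K$. Finally, \eqref{eq.diag} holds for $T_j',c',d'$ off a set $X_0$ with $\mu(X_0)\le1/K$. Put $z=c'+d'/r$ and $H_{ij}=z-T_j'$.

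Let $\mathcal Y$ consist of the first $K$ terms in an enumeration of the $\mathbb Q[\ii]$-linear combinations of the $U_l$. Choose a subgraph of $\mathcal R$, with bounded degree and bounded Radon--Nikodym ratios, that supports the $T_j'$, $\mathcal Y$ and $U_1,\dots,U_K$. A \emph{test} $\xi$ consists of some $y\in\mathcal Y$ and a label $\alpha=(i,j)$. We put $\xi_u=y\delta_u$ and $g^0_{\xi,u}=\langle(d'-T_j')^{-1}\xi_u,\xi_u\rangle$.

A \emph{state} $L$ is a measurable choice of lists on $\widetilde X$ in which $X_0$ is deleted and every other point is deleted, has a color, or is \emph{undecided}, meaning that $L_v=\cL$. We will choose, in this order, a small $\gamma\in(0,1/K)$, a large $Q>2\sup\|\xi_u\|^2/\gamma$ and a large $R$. For a state $L$ and $t\ge0$, let
$$q_{\xi,u}=\min\bigl\{Q,\ \langle G_\alpha^{B_R(u)}(H+t+\gamma)\xi_u,\xi_u\rangle\bigr\}$$
if $H+t+\gamma$ is positive on $B_R(u)$, and $q_{\xi,u}=Q$ otherwise. This is nonincreasing in $t$ and does not increase under deletion. With $\Psi_\eta$ computed for $H+t$, put
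$$\mathcal E_\eta(L,t)=\frac{\Psi_\eta}\eta+K\sum_\xi\int\bigl(E_A(q_\xi)-g^0_\xi\bigr)_+^2\,d\mu+K\,\mathbb P(\text{deleted})+\mathbb P(\text{undecided})+Kt .$$
Take $t=0$ and leave all points outside $X_0$ undecided. Lemmas \ref{lem.barrier} and \ref{lem.positive} show that $V_\eta:=\inf\mathcal E_\eta\le C_0$, where $C_0$ does not depend on $K,\gamma,Q,R,\eta$. By Lemma \ref{lem.cost}, $V_\eta$ increases to a limit $V_0$ as $\eta\downarrow0$.

\emph{Step 2: first order conditions.} Let $(L^\eta,t^\eta)$ be a near-minimizer and put $a_{\xi,u}=2K(E_A(q_\xi)-g^0_\xi)_+(u)\in[0,2KQ]$. At an undecided root $v$, indicate by a superscript $*\in\{\emptyset,1,\dots,n\}$ the result of deleting $v$ or giving it a color. Put
$$\Delta^*=\eta^{-1}(J_v^*-J_v)+\sum_{\xi,u}a_{\xi,u}\mu_u(q^*_{\xi,u}-q_{\xi,u})+K1_{*=\emptyset}-1 .$$
Using fresh seeds, make the change $*$ independently with probability $\theta$ at each undecided point where $\Delta^*<0$. Compute $\Psi_\eta$ by Lemma \ref{lem.cost}, in an order that puts the changed points last. By locality and mass transport, $\mathcal E_\eta$ changes by $-\theta\,\E(1_{\rm undecided}(\Delta^*)_-)+o(\theta)$, uniformly over all states. So, if $\mathcal E_\eta(L^\eta,t^\eta)$ is chosen close enough to $V_\eta$,
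\begin{equation}\label{eq.first}
\E\bigl(1_{\rm undecided}(\Delta^*)_-\bigr)\to0\quad\text{as }\eta\to0 .
\end{equation}

\emph{Step 3: the limit network.} Consider the random rooted networks given by $L^\eta$ and $H+t^\eta$, with $\mathcal Y$ and the $a_{\xi,u}$ as additional data. By compactness and Skorokhod's theorem, we may assume that they converge a.s., along a sequence $\eta\to0$, to a balanced random network. In Steps 3 and 4, $H$ denotes the tuple of this limit.

The limit is weakly positive. Indeed, for given $l$, partition $X$ into finitely many sets whose points are at mutual distance $>2l+1$. For each of these sets, use an order that puts the $l$-balls around its points first. Since $J\ge0$, Lemma \ref{lem.cost} gives $\E\Psi(B_l(v))\le C_l\Psi_\eta=O(\eta)$. So in the limit $F_{B_l(v)}(H+\la\mu^{-1})$ has no zero $\la>0$.

By Lemma \ref{lem.eta}, continuity for fixed $\eta'$, and \eqref{eq.corner}, the functions $g^\eta(\tau)$ of the approximating networks converge in measure to the functions $g_\xi(\ii\tau,0)$ of the limit. Pass to a subsequence, and use polarization, \eqref{eq.cavity} and Vitali's theorem. We find that, a.s., $\sigma_v$ converges to the measure representing $g_v(\la,0)$. At an undecided root, we also find that the functions $b_i^\eta(\la)$, obtained from $b_v$ by giving $v$ the color $i$, converge to
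$$b_i(\la)=\lim_\La b^\La_{v,i}(H+\la\mu^{-1}).$$
Fatou's lemma gives $\liminf\Gamma_v\ge g_v(H)$ a.s. (If the limit measure has an atom at $0$, then $\Gamma_v\to\infty$.)

For fixed $\eta'$ and $\gamma'\in\{0,\gamma\}$, compare $\mathcal E_\eta(L^\eta,t^\eta)\le V_0+o(1)$ with $\mathcal E_{\eta'}(L^\eta,t^\eta+\gamma')\ge V_{\eta'}$. Using the continuity of $\Psi_{\eta'}$ and Lemma \ref{lem.positive} for the limit, we get
$$\limsup_{\eta\to0}\E(P_v/\eta+\Gamma_v)\le\E g_v(H+\gamma')+K\gamma'+V_0-V_{\eta'}.$$
Let $\eta'\to0$. We conclude that $\E g_v(H)\le C_0$ and
\begin{equation}\label{eq.nodefect}
P_v/\eta\to0\ \text{ and }\ \Gamma_v\to g_v(H)\ \text{ in }L^1,\qquad\E\bigl(g_v(H)-g_v(H+\gamma)\bigr)\le K\gamma .
\end{equation}
Along a further subsequence, the convergences in \eqref{eq.first} and \eqref{eq.nodefect} hold a.s.

\emph{Step 4: few points are undecided.} Suppose that the root of the limit is undecided, and put $w_{\xi,u}=a_{\xi,u}\mu_u(q_{\xi,u}-q^\emptyset_{\xi,u})\ge0$ in the limit. The condition on $\Delta^\emptyset$ shows that $J_v=O(\eta)$ and $\sum w_{\xi,u}\le K$.

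Replace the $\eta$-th network by a ball so large that $J_v,J_v^i,P_v,\Gamma_v$ and the values $b_i^\eta(\ii\tau)$, for $\tau$ in a fixed compact interval, change by at most $\eta^2$. Lemma \ref{lem.pick} then applies, with $1/b(0)=g_v(H)$, and gives $\sum_i\pi_iJ_v^i\le J_v+o(\eta)$. The conditions on the $\Delta^i$ yield, in the limit,
$$1\le\sum_{\xi,u}a_{\xi,u}\mu_u\sum_i\pi_i(q^i_{\xi,u}-q_{\xi,u}).$$

Fix $\xi$ and $u$ with $v\in B=B_R(u)$. Let $b^B_i$ and $b^B$ be the values of $b^B_{v,i}$ and $b^B_v$ at $H+\gamma$, and let $\partial$ be the derivative in the direction $\xi_u\xi_u^*$. By (b), $b_i^B\ge b_i(0)$ and $\partial b_i^B\ge0$. So the colors with $\pi_i>0$ preserve positivity on $B$, and
$$\sum_i\pi_i(q^i_{\xi,u}-q^\emptyset_{\xi,u})\le\sum_{\pi_i>0}\pi_i\frac{\partial b_i^B}{b_i^B}\le\frac{\partial b^B}{b(0)}=(q_{\xi,u}-q^\emptyset_{\xi,u})\,b^Bg_v(H).$$
Since $b^B\le C$, we obtain $1\le C\sum w_{\xi,u}\bigl(g_v(H)-g_v^{B_R(u)}(H+\gamma)\bigr)$. Let $W$ be the sum of the $w_{\xi,u}$ with $u\notin B_{R/2}(v)$. Applying (L2) to the other terms,
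\begin{equation}\label{eq.undecided}
1\le CK\bigl(g_v(H)-g_v(H+\gamma)+\eps_R\bigr)+Cg_v(H)W,
\end{equation}
where $C$ does not depend on $\gamma,Q,R$, and $\eps_R\to0$ as $R\to\infty$.

We claim that $\E W\to0$ as $R\to\infty$. By mass transport, it suffices to fix $u$ and bound the sum of the $q_{\xi,u}-q^\emptyset_{\xi,u}$ over all $v\in B'=B_R(u)\setminus B_{R/2}(u)$. Let $h(\theta)$ be the value of $\langle G_\alpha^{B}\xi_u,\xi_u\rangle$ at $H+\gamma+\theta1_{B'}$. The term of $v$ equals $\partial b^B/b^B=-b^B\partial_v\langle G^B_\alpha\xi_u,\xi_u\rangle$, so the sum is at most $C|h'(0)|$. The function $h$ is decreasing and convex on $(-\gamma,\infty)$, being a constant plus the Cauchy transform of a positive measure on $(-\infty,-\gamma]$. Thus $|h'(0)|\le2(h(-\gamma/2)-h(0))/\gamma$, which tends to $0$ uniformly by (L2). This proves the claim.

By \eqref{eq.nodefect}, \eqref{eq.undecided} and $\E g_v(H)\le C_0$, we can choose $\gamma$, and for any $Q$ then $R$, such that the root of the limit is undecided with probability less than $1/K$. The same holds for $L^\eta$ when $\eta$ is small. Fix such an $\eta$.

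\emph{Step 5: conclusion.} Let $p_i^K\in\At$ be the set of points of color $i$ in $L^\eta$. The bound on $\mathcal E_\eta$ shows that $\vphi(1-\sum_ip_i^K)$, $t^\eta$ and $\|(E_A(q_\xi)-g_\xi^0)_+\|_2$ tend to $0$ as $K\to\infty$. In particular, $\eps_K=k(z+t^\eta+\gamma)\to\eps$. For a test $\xi$ with label $(i,j)$, and a vector $\zeta$ with $\|\zeta\|\le K$ supported on the points of color $i$ in $B_1(v)$,
\begin{equation}\label{eq.local}
2\operatorname{Re}\langle\zeta,\xi_v\rangle-\langle(\eps_K-T_j')\zeta,\zeta\rangle\le q_{\xi,v}.
\end{equation}
If $q_{\xi,v}<Q$, this follows from (b) and Lemma \ref{lem.recover}. Otherwise it holds because $Q$ is large.

The $p_i=(p_i^K)_K$ form a partition in $\At^\om$. Take finite sums $\zeta=p_i\sum_lU_la_l$ and $\xi=\sum_lU_la_l'$, where $a_l\in\At^\om$ and where $a'_l\in A^\om$ has finite spectrum in $\mathbb Q[\ii]$. For large $K$, each fiber of $\xi$ is one of the test vectors, chosen according to the point of $X$. Integrating \eqref{eq.local} and letting $K\to\om$ gives
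$$2\operatorname{Re}\langle\zeta,\xi\rangle-\langle(\eps-T_j)\zeta,\zeta\rangle\le\langle(d-T_j)^{-1}\xi,\xi\rangle .$$
By density, this holds for all $\zeta\in p_iL^2(N\vee\At^\om)$ and $\xi\in L^2(N\vee A^\om)$. Taking $\xi=0$ gives the first assertion of the theorem. For the second, let $y$ be the inverse appearing there, take $\zeta=y\xi$, and note that $E_{N^\om}(y)\in N\vee A^\om$.
\end{proof}

\section{Paving over MASAs with a normal expectation}\label{sec.expected}

Let $A\subset M$ be a MASA with a faithful normal state $\vphi=\vphi\circ E_A$. For a partition $D$ in $A$, write $E_D(x)=\sum_{e\in D}exe$. As $D$ is refined, $E_D(x)\to E_A(x)$ strongly. Theorem \ref{thm.onesided} will follow from the next statement.

\begin{proposition}\label{prop.resolvent}
Let $0\le c<d$ and let $x_1,\dots,x_k\in M$ be self-adjoint, with $E_A(x_j)=0$, with $d-x_j$ positive and invertible, and with $E_A((d-x_j)^{-1})\le(d-c)^{-1}$. Put $\eps=kc+d/n$. There are partitions $D$ of size $n$ in $A$ for which $\sum_j\vphi((E_D(x_j)-\eps)_+)$ is arbitrarily small.
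\end{proposition}

We may assume that $M$ has separable predual. To see this, close the algebra generated by the $x_j$ under $E_A$ and under partitions whose pinchings approximate $E_A$, as in \cite[Section 2.3]{OA26b}. Let $N$ be generated by the normalizer of $A$. We use the following facts from \cite[Section 3]{OA26b}: there is a $\vphi$-preserving expectation $E_N$, the inclusion $A\subset N$ is Cartan, and for $y\in\ker E_N$ the map $f\mapsto E_A(y^*fy)$ on $A=L^\infty(X)$ is given by a kernel without atoms.

The next lemma is a form of the moment transfer of \cite{OA26b}, where the idea of using a shortest pair appears. We include a proof.

\begin{lemma}\label{lem.free}
For a suitable probability space $\Omega$, there is a state preserving embedding of $\Nt$ into $\mathcal M=(L^\infty(\Omega)\ovt M)^\om$ which is the identity on $N$, maps $\At$ into $(L^\infty(\Omega)\ovt A)^\om$, and has image free from $M$ with amalgamation over $N$.
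\end{lemma}

\begin{proof}
Let $D$ run through an increasing sequence of partitions that separates the points of $X$. Put $w=\sum_{e\in D}\chi_ee$, with independent uniform $\chi_e\in\mathbb T$. We substitute $w$ for the seed at the root.

The centered part of $\At$ is spanned by the monomials $a=f\prod_tV_t^*w^{c_t}V_t$. Here $f\in A$, the product is finite and nonempty, $c_t\ne0$, and the $V_t$ are normalizing partial isometries with a common domain and bounded Radon--Nikodym derivatives, which send each point to pairwise distinct points. We claim that
$$\lim_D\E\vphi(x_0a_1x_1\cdots a_lx_l)=0$$
for $l\ge1$, monomials $a_t$, $x_0,x_l\in M$ and $x_1,\dots,x_{l-1}\in\ker E_N$. The case $l=1$ shows that the substitution preserves the state, so that it extends to $\Nt$. The general case then gives freeness. By continuity in $\mathcal M$, we may assume that the $x_t$ are analytic for the modular group.

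Write the word as $y_0w^{c_1}y_1\cdots w^{c_s}y_s$. By the moment-cumulant formula, its expectation is a fixed linear combination of the sums $S_\pi=\sum\vphi(y_0e_1y_1\cdots e_sy_s)$. Here $\pi$ is a partition of $\{1,\dots,s\}$ without singletons, and $(e_t)\in D^s$ is constant on its blocks. Choose $j<j'$ in one block with $j'-j$ minimal. Then $j,\dots,j'-1$ lie in distinct blocks, and each position strictly between $j$ and $j'$ has a partner outside $[j,j']$.

For $\mathbf e=(e_j,\dots,e_{j'-1})$, put $C(\mathbf e)=e_jy_je_{j+1}\cdots y_{j'-1}e_j$. The KMS condition gives $S_\pi=\sum_{\mathbf e}\vphi(Z(\mathbf e)C(\mathbf e))$, where $Z(\mathbf e)$ is a word, summed over the remaining blocks, in which each coordinate of $\mathbf e$ occurs. We have $\sum_{e\in D}e\otimes e=\E(u\otimes u)$ for a random sign $u$ on $D$. So all the coincidences in $Z(\mathbf e)$ can be imposed by inserting independent random signs. This writes $Z(\mathbf e)^*$ as an average of uniformly bounded products in which each coordinate of $\mathbf e$ occurs exactly once. Summing over the coordinates from left to right shows that $\sum_{\mathbf e}\|Z(\mathbf e)^*\|_\vphi^2$ is bounded independently of $D$.

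It remains to prove that $\sum_{\mathbf e}\|C(\mathbf e)\|_\vphi^2\to0$. This sum can only increase if $e_j$ runs through a fixed coarser partition $D_0$. Since $E_D\to E_A$, its upper limit is at most
$$\sum_{f\in D_0}\vphi\bigl(f\,\Phi_{j'-1}\cdots\Phi_j(f)\bigr),\qquad\Phi_t(f)=E_A(y_t^*fy_t).$$
As $D_0$ is refined, this tends to the mass that the composed kernel puts on the diagonal. Each $\Phi_t$ either has no atoms or is induced by a partial bijection. If some $\Phi_t$ has no atoms, consider the first such $t$ to see that the composition has none. Otherwise $j$ and $j'$ lie in the same monomial, and the composition is induced by a partial bijection without fixed points. In both cases the diagonal has mass $0$.
\end{proof}

\begin{lemma}\label{lem.lehner}
Let $M_1,M_2$ be free with amalgamation over $N_0$, with respect to a faithful normal expectation $E$. Let $y_1\in M_1$ be positive and invertible, let $y_2\in M_2$ be positive, and assume $E(y_2)\le h:=E(y_1)$. Then $y_2^{1/2}(h^{-1}-y_1^{-1})y_2^{1/2}\le1$.
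\end{lemma}

\begin{proof}
On $L^2(M_1*_{N_0}M_2)$, let $P_l$ project onto the span of $L^2(N_0)$ and the reduced words that do not start in $M_l$. These projections commute with $N_0$, they satisfy $P_1+P_2\ge1$, and $P_ly_lP_l=E(y_l)P_l$. So $\|y_l^{1/2}P_lh^{-1/2}\|\le1$. For $l=1$, this says that $P_1h^{-1}\le y_1^{-1}$. Hence $h^{-1}-y_1^{-1}\le(1-P_1)h^{-1}\le P_2h^{-1}$, and the case $l=2$ concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.resolvent}]
Define $T_j\in N$ by $(d-T_j)^{-1}=E_N((d-x_j)^{-1})$. The operator Jensen inequality gives $T_j\ge E_N(x_j)$, so $E_A(T_j)\ge0$. Thus Theorem \ref{thm.cartan} applies and provides $p_1,\dots,p_n\in\At^\om$.

By Lemma \ref{lem.free}, $M^\om$ and $\Nt^\om$ are free over $N^\om$ inside $\mathcal M^\om$. Apply Lemma \ref{lem.lehner} to $y_1=(d-x_j)^{-1}$ and $y_2=(p_i(\eps+\gamma-T_j)p_i)^{-1}$. Since $h^{-1}-y_1^{-1}=x_j-T_j$, we get
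$$p_i(x_j-T_j)p_i\le p_i(\eps+\gamma-T_j)p_i .$$
So $p_ix_jp_i\le\eps$ for all $i,j$. Choosing representatives, we make $\sum_j\vphi((E_D(x_j)-\eps)_+)$ arbitrarily small, first for partitions in $\At$, then for partitions in $L^\infty(\Omega)\ovt A$, and finally, by evaluating at a suitable point of $\Omega$, for partitions in $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.onesided}]
We may assume $nk\ge2$. Represent the $x_j$ by sequences of self-adjoint contractions. In case $1^\circ$, we can take these to be centered: cut by projections of $A$, tending to $1$, on which their expectations tend uniformly to $0$, then subtract the expectations and rescale. It now suffices to apply Proposition \ref{prop.resolvent} to each term of the sequences, with errors tending to $0$.

$1^\circ$ For a centered contraction $x$ and $d=\sqrt{nk}$, we have $(d-x)^{-1}\le(d+x)/(d^2-1)$. So we can take $c=1/d$, which gives $kc+d/n=2\sqrt{k/n}$.

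$2^\circ$ For a contraction $x$, the element $y=x-E_A(x)$ satisfies $y\le2$ and $E_A(y^2)\le1$. Take $d=2+\sqrt{nk}$ and $c=1/(d-2)$. Then $(d-y)^{-1}\le d^{-1}+d^{-2}y+cd^{-2}y^2$, whose expectation is at most $d^{-1}+cd^{-2}\le(d-c)^{-1}$. Here $kc+d/n=2\sqrt{k/n}+2/n$.
\end{proof}

\section{Paving size over arbitrary MASAs}\label{sec.general}

We first treat the case that is opposite to that of Section \ref{sec.expected}. Part $1^\circ$ below extends \cite[Section 2.1]{OA26b} to several elements and uses the same two randomizations. Almost disjoint conjugate states, as in $2^\circ$, are also used in \cite{OA26a}.

\begin{lemma}\label{lem.nocentral}
Let $A\subset M$ be a MASA such that $M$ has no nonzero normal $A$-central positive functional. Let $\psi$ be a normal state and $\delta>0$.

$1^\circ$ For self-adjoint contractions $x_1,\dots,x_m$ and $n\ge2$, there are a partition $p_1,\dots,p_n\in A$, contractions $a_j\in A$ and a projection $q$, with $\psi(1-q)<\delta$ and $\|q(\sum_ip_ix_jp_i-a_j)q\|\le1/n+\delta$ for all $j$.

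$2^\circ$ There are a projection $q$ and a self-adjoint unitary $u\in A$ with $\psi(1-q)<\delta$ and $\psi(uqu)<\delta$.
\end{lemma}

\begin{proof}
Let $(\chi_D)$ be a bounded net of positive functionals, indexed by the partitions of $A$, with $\chi_D$ being $D$-central. A weak$^*$ cluster point is $A$-central. So is its normal part, which must be $0$. The cluster point is therefore singular, and vanishes on a net of projections increasing to $1$. Hence $\psi(1-q)$ and $\chi_D(q)$ can be made simultaneously small by choosing $q$ and $D$. Taking $\chi_D=\psi\circ E_D$ proves $2^\circ$, because $E_D(q)$ is an average of elements $uqu$.

For $1^\circ$, write $\psi=\langle\,\cdot\,\xi,\xi\rangle$ and let $(a_j')_j\in A^m$ be a weak cluster point of $(E_D(x_j))_j$. For each $D$, Mazur's lemma gives a random refinement $D'$ of $D$, taking finitely many values, with all $\|(\E E_{D'}(x_j)-a_j')\xi\|$ as small as we wish. Independently for each $f\in D$, sample $D'$ and assign independent uniform $n$-th roots of unity to its pieces under $f$. This defines a random unitary $u\in A$. Its spectral projections satisfy $\sum_ip_ixp_i=\frac1n\sum_{l=0}^{n-1}u^lxu^{-l}$.

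For $y=u^lx_ju^{-l}$ with $1\le l<n$, we have $\E y=\E E_{D'}(x_j)$. The blocks $f(y-\E y)f'$ belonging to distinct sets $\{f,f'\}$ are uncorrelated. So, for every projection $q$,
$$\E\|q(y-\E y)\xi\|^2\le2\sum_{f,f'\in D}\E\|qfyf'\xi\|^2 .$$
The right side, summed over $j$ and $l$, is the value at $q$ of a $D$-central positive functional $\chi_D$ of norm at most $2mn$. Choose $q_0$ and $D$ as in the first paragraph, and put $a_j=(1-1/n)a_j'$. For some outcome, the elements $z_j=q_0(\sum_ip_ix_jp_i-x_j/n-a_j)q_0$ have arbitrarily small $\|z_j\xi\|$. Let $q$ be the spectral projection of $\sum_jz_j^2$ in $q_0Mq_0$ for $[0,\delta^2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.general}]
We may assume that $\|x_j\|=1$. Put $n_1=\lceil8m\eps^{-2}+4\eps^{-1}\rceil$ and $n_2=\lfloor\eps^{-1}\rfloor+1\ge2$. Then $\eps_1=2\sqrt{2m/n_1}+2/n_1<\eps$, $1/n_2<\eps$, and $n=n_1+n_2$ satisfies the required bound.

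The supports of the normal $A$-central positive functionals form a directed family in $A$. Let $1-f$ be its supremum, and let $e$ be a member that is strongly as close to $1-f$ as we wish. Lemma \ref{lem.nocentral} applies to $Af\subset fMf$. The MASA $Ae\subset eMe$ lies in the centralizer of a faithful normal state, so Theorem \ref{thm.onesided} applies to the $2m$ elements $\pm ex_je$.

Put $a_j=E_{Ae}(ex_je)$. We get a partition $p_1,\dots,p_{n_1}$ of $e$ with the following property. If $z_j=\sum_ip_ix_jp_i-a_j$ and $w_j=(z_j-\eps_1e)_+-(-z_j-\eps_1e)_+$, then the $w_j$ are strongly as small as we wish. Note that $\|z_j-w_j\|\le\eps_1$, that $\|w_j\|\le2$, and that $w_j$ commutes with the $p_i$.

For \so-paving, join this partition with the partition of $f$ into $n_2$ projections given by Lemma \ref{lem.nocentral}.$1^\circ$, and add $1-e-f$ to any one of the projections. Let $q_e$ be the spectral projection of $\sum_jw_j^2$ in $eMe$ for $[0,(\eps-\eps_1)^2]$, and let $q_f\le f$ be the projection given by the lemma. The pinching removes the terms between $e$ and $f$. So $q=q_e+q_f$, together with the sums of the diagonal elements from the two corners, gives an $(\eps,n)$ \so-paving.

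For \app-paving, take $q\le f$ and $u\in Af$ as in Lemma \ref{lem.nocentral}.$2^\circ$, and put
$$y_j=(e+q)x_j(e+q)-w_j-uqx_jqu .$$
The last two terms lie in orthogonal corners, so $\|y_j\|\le3$. Moreover, $y_j$ is strongly as close to $x_j$ as we wish. Use the projections $p_i$ and $(f\pm u)/2$, again absorbing $1-e-f$. On the corner $f$, the pinching of $qx_jq-uqx_jqu$ is exactly $0$. So the pinching of $y_j$ is $a_j+z_j-w_j$, which is within $\eps_1$ of $a_j$. By lower semicontinuity of the norm, we may assume $\|y_j\|\ge\theta$ for any prescribed $\theta<1$. If $\eps_1+1-\theta\le\eps\theta$, the elements $\theta a_j$ give the required paving.
\end{proof}

\begin{remark}\label{rem.optimal}
$1^\circ$ Let $A=L(\mathbb Z)\subset L(\mathbb Z*\mathbb Z/2\mathbb Z)$ and let $v$ be the generator of order two. By \cite[Proposition 4.3]{PV15}, every paving of $v$ by $n\geq2$ projections of $A^\om$ has norm at least $2\sqrt{n-1}/n$. Its spectrum is symmetric, since $v\mapsto-v$ defines an automorphism fixing $A$. So, for $\eps<1$, an upper bound $\eps$ requires $n\ge4\eps^{-2}-2$. With Theorem \ref{thm.onesided}, the worst case one-sided paving size of a centered self-adjoint contraction lies between $4\eps^{-2}-2$ and $\lceil4\eps^{-2}\rceil$.

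$2^\circ$ By \cite{RS17}, there are $m$-tuples of contractive matrices with zero diagonal whose simultaneous $\eps$-paving needs $m\lfloor\eps^{-2}\rfloor$ projections. Passing to real and imaginary parts, the order $m\eps^{-2}$ in Theorem \ref{thm.general} is optimal. This is the linear growth in $m$ asked about in \cite[Remark 5.2]{PV14}, proved for matrices in \cite{RS17} and now valid for all MASAs.

$3^\circ$ For the norm paving of one centered self-adjoint contraction over $A^\om$, the worst case size lies between $4\eps^{-2}-2$ and $\lceil8\eps^{-2}\rceil$. The conjecture of \cite{PV15} predicts the lower value, and we leave it open. The factor $2$ is lost in the finite dimensional Lemma \ref{lem.recover}, applied to $x$ and $-x$. The passage from matrices to general MASAs with expectation loses nothing.
\end{remark}

\end{document}
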